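\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\hnet}{h_{\mathrm{net}}}

\begin{document}

\title{High-dimensional chaos in noisy coupled logistic maps:\\ a sharp noise threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Circuits that iterate coupled logistic maps are noisy and imperfectly calibrated, and their performance has been established by measurement on a few maps. Here we prove that a standard noisy model of these circuits sustains high-dimensional chaos for any number $N$ of maps and any wiring. Take almost any chaotic value of the map's parameter. Let $\eta$ bound the coupling strength, the calibration errors and the noise amplitude $\sigma$. If $\sigma\ge\eta^{2-\gamma}$ for a fixed $\gamma>0$, then, as $\eta\to0$, the single-map statistics and the Lyapunov spectrum of the network converge in mean to those of the ideal isolated map. The convergence is uniform in $N$ and in the graph. Hence, all but a vanishing fraction of the exponents are positive, and for fixed $N$ all of them are. The power $2$ is optimal at each of these parameter values: if $\sigma\le\eta^{2+\gamma}$, a calibration error within the same tolerance produces a state whose exponents are all negative.

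\medskip\noindent\textbf{Keywords:} logistic map, coupling, noise, Lyapunov spectrum
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Networks of chaotic maps are among the simplest models of a complex system, and logistic maps \cite{May} with Kaneko's coupling \cite{Kaneko} are the best-known example. Any physical realization of such a network has noise and unequal units. This matters because periodic windows are dense in the logistic family, so an arbitrarily small error can replace chaos by a stable cycle.

L'Her, Amil, Rubido, Mart\'i and Cabeza \cite{LHer} built an electronic version of this model. For one and two maps they found close agreement with simulations, and they suggested that a well-calibrated network of many maps could display high-dimensional chaos. The experiment was later extended to six maps \cite{Gutierrez}.

Rigorous results cover other situations. The classical theory of weakly coupled lattices assumes uniformly expanding units \cite{BS,KL}, and Viana's attractors have a uniformly expanding driver \cite{Viana}. A single chaotic logistic map is stochastically stable \cite{Tsujii,BY,BV,Shen}, provided that the noise is spread over the full scale of the perturbation. Noise also yields positive exponents for circle maps with a large expansion parameter \cite{LS,BYang}. The closest result for coupled systems is that of Blumenthal, Xue and Yang \cite{BXY}, who estimate all exponents of $N$ noisy coupled standard maps. They fix $N$ and take the expansion parameter large, and they single out the limit $N\to\infty$ as a question of interest. The logistic map has no such large parameter.

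In this work, we prove the suggestion of Ref.~\cite{LHer} for weak coupling and additive noise, with estimates that depend on neither the size nor the topology of the network (Theorem~\ref{th:main}). The noise may be far weaker than the coupling and the calibration errors: it only needs to be slightly larger than their square. We also show that this square law cannot be improved (Theorem~\ref{th:sharp}). To our knowledge, this threshold is new even for one map, although the convergence we obtain is weaker than the $L^1$ convergence of Refs.~\cite{BV,Shen}.

Two known ideas enter the proof. One is the binding of orbits to the critical orbit \cite{Jakobson,BC}, adapted to perturbed orbits in Refs.~\cite{BV,Shen}. The other is to identify a zero-noise limit through the entropy formula \cite{Tsujii,CY,AT}. We add an entropy inequality for the whole network in which each near-critical derivative is replaced by $\sqrt\sigma$. It reduces the problem to one map and produces the square law.

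Section~\ref{sec:model} defines the model and lists the published results we use. Section~\ref{sec:blocks} derives one estimate for each block of the circuit. Section~\ref{sec:res} treats a single map, then the network, and then noise below the threshold. Section~\ref{sec:con} discusses the scope of the results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and Methods}\label{sec:model}

\subsection{Noisy coupled logistic maps}

Let $f_r(x)=rx(1-x)$. The state $x_t=(x_t^{(1)},\dots,x_t^{(N)})$ evolves by
\begin{equation}\label{eq:model}
x_{t+1}^{(i)}=F_i(x_t)+\sigma\xi_t^{(i)},\qquad
F_i(x)=\sum_{j=1}^N W_{ij}f_{r_j}(x^{(j)}),\qquad W=(1-\epsilon)I+\epsilon P .
\end{equation}
Here $0\le\epsilon<1/2$, and $P$ is any nonnegative matrix with unit row sums. The choice $P_{ij}=A_{ij}/\sum_kA_{ik}$, with $A$ an adjacency matrix, gives the coupling of Ref.~\cite{LHer}. The $\xi_t^{(i)}$ are independent, with a common density $\phi\le K$ supported in $[-1,1]$, and $\sigma>0$.

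To exclude saturation we assume $3\le r_i\le4-8\sigma$. Then $f_{r_i}$ maps $[\sigma,1-\sigma]$ into $[2\sigma,1-2\sigma]$, so the cube $[\sigma,1-\sigma]^N$ is invariant. We take it as the state space. Stationary measures exist by compactness. Each stationary measure $\mu$ has density at most $(K/\sigma)^N$, and its one-site marginals $\mu_i$ have density at most $K/\sigma$.

Let $\mathcal R$ be a finite set of nominal parameter values. We say that the network has \emph{tolerance} $\eta$ if each map has a nominal value $\bar r_i\in\mathcal R$ and
\[
|r_i-\bar r_i|\le\eta,\qquad \epsilon\le\eta,\qquad\sigma\le\eta .
\]
A \emph{$\delta$-orbit} of $f$ is a sequence in $[0,1]$ with $|X_{t+1}-f(X_t)|\le\delta$. In a network of tolerance $\eta$, each sequence $x_t^{(i)}$ is a $3\eta$-orbit of $f_{\bar r_i}$, since its error per step is at most $\epsilon+\eta/4+\sigma$.

\subsection{Chaotic parameters}

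Fix $r$, write $f=f_r$ and $y(x)=|x-\frac12|$, so that $|f'|=2ry$. For the critical orbit put
\[
c_t=f^t(\tfrac12),\qquad d_t=y(c_t),\qquad D_t=|(f^t)'(c_1)|=\prod_{s=1}^t2rd_s,\qquad D_0=1 .
\]
Let $\mathcal G$ be the set of $r\in(3,4]$ that satisfy the Collet--Eckmann condition with subexponential recurrence,
\begin{equation}\label{eq:G}
\liminf_{t\to\infty}\frac1t\log D_t>0,\qquad\lim_{t\to\infty}\frac1t\log d_t=0 .
\end{equation}
This set contains $r=4$ and almost every $r\in(3,4]$ without an attracting cycle \cite{AM}. In particular, it has positive measure \cite{Jakobson}.

For a measure $m$ let $\chi(m)=\int\log|f'|\,dm$. If $m$ is invariant, let $h(m)$ be its entropy, extended by homogeneity to measures of any finite mass. We use the following known facts for $r\in\mathcal G$.
\begin{itemize}
\item[(F1)] There is a unique absolutely continuous invariant probability $\nu_r$, and it is ergodic \cite{CE,Nowicki,BL}. We write $\lambda(r)=\chi(\nu_r)$.
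\item[(F2)] For every invariant probability $m$, $\log|f'|$ is integrable and $\chi(m)>0$ \cite{Nowicki,BK}.
\item[(F3)] Every invariant probability satisfies $h(m)\le\chi(m)$ \cite{Ruelle}, with equality only for $m=\nu_r$. The equality case is Ledrappier's theorem \cite{Ledrappier}, applied to the ergodic components with (F1) and (F2).
\item[(F4)] The maximal length of the intervals of monotonicity of $f^t$ decays exponentially \cite{Nowicki}.
\item[(F5)] $\sum_{t\ge0}1/(f^t)'(c_1)\ne0$ \cite{Levin}.
\end{itemize}
We fix $\kappa=\kappa(r)\in(0,1]$ such that, for all $t\ge0$, $D_t\ge\kappa e^{\kappa t}$ and the lengths in (F4) are at most $\kappa^{-1}e^{-\kappa t}$. The letter $C$ denotes constants that depend only on $r$.

\subsection{Characterization of the dynamics}

The Jacobian of Eq.~\eqref{eq:model} at time $t$ is $B_t=W\,\mathrm{diag}\big(f'_{r_i}(x_t^{(i)})\big)$. For an ergodic stationary measure, the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_N$ satisfy \cite{Kifer}
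\begin{equation}\label{eq:lyap}
\sum_{j\le k}\lambda_j=\inf_{M\ge1}\frac1M\,\E\log\big\|\wedge^k(B_{M-1}\cdots B_0)\big\|
\end{equation}
for any operator norm on the exterior power. For $k=N$ this reads
\begin{equation}\label{eq:sum}
\sum_j\lambda_j=\log|\det W|+\sum_i\int\log|f'_{r_i}|\,d\mu_i .
\end{equation}
The $i$-th integral is the exponent that one estimates from the time series of map $i$ alone.

We also record each state as a letter. The letter is $\mathsf C$ if $y\le\sqrt\sigma$, and otherwise it is $\mathsf L$ or $\mathsf R$ according to the side of $\frac12$. Let $h_i$ be the Shannon entropy rate of the letters of map $i$, and $\hnet$ that of all maps jointly. By subadditivity, $\hnet\le\sum_ih_i$. Distributions on $[0,1]$ are compared in the Wasserstein-1 distance $d_W$, which metrizes weak convergence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Block Estimates}\label{sec:blocks}

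One step of Eq.~\eqref{eq:model} evaluates the logistic functions, mixes the results, and stores them with an error. We need one estimate for each operation.

\subsection{The logistic block}

After passing near $\frac12$, a perturbed orbit follows the critical orbit for some time. Its letters are then predictable while its derivative grows. The next lemma is a form of the standard binding argument.

\begin{lemma}\label{lem:bind}
Let $r\in\mathcal G$ and $0<\alpha\le1/4$. Let $p=p(u)$ be the first integer with $D_p\ge u^{-1+\alpha}$. For all small $u>0$ we have $\frac12\log(1/u)\le p\le C\log(1/u)$, and every $3u$-orbit with $y(X_0)\le\sqrt u$ satisfies
\[
|X_t-c_t|\le u^{\alpha/4}d_t\ \text{ and }\ y(X_t)>\sqrt u\quad(1\le t\le p),\qquad
\prod_{t=1}^p|f'(X_t)|\ge\tfrac12u^{-1+\alpha}.
\]
\end{lemma}

\begin{proof}
The bounds on $p$ follow from $\kappa e^{\kappa t}\le D_t\le4^t$. By Eq.~\eqref{eq:G}, $d_t\ge u^{\alpha/4}$ for $1\le t\le p$ when $u$ is small. Put $e_t=|X_t-c_t|$. Then $e_1\le7u$ and $e_{t+1}\le re_t(2d_t+e_t)+3u$, that is,
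\[
\frac{e_{t+1}}{D_t}\le\frac{e_t}{D_{t-1}}\Big(1+\frac{e_t}{2d_t}\Big)+\frac{3u}{D_t}.
\]
Suppose that $t<p$ and $e_s\le u^{\alpha/2}$ for $1\le s\le t$. Since $pu^{\alpha/4}\to0$, the product of the factors $1+e_s/(2d_s)$ is at most $2$. Since $\sum_s1/D_s<\infty$, we get $e_{t+1}\le CuD_t<Cu^\alpha\le u^{\alpha/2}$.

By induction, $e_t\le u^{\alpha/2}\le u^{\alpha/4}d_t$ for $1\le t\le p$. Hence $y(X_t)\ge(1-u^{\alpha/4})d_t>\sqrt u$, and the product of the derivatives is at least $(1-u^{\alpha/4})^pD_p\ge D_p/2$.
\end{proof}

\subsection{The noisy sample-and-hold block}

Volume expansion forces entropy production. With noise, a near-critical passage reduces this lower bound only as if the derivative were of order $\sqrt\sigma$. Define
\[
J_i(x)=|f'_{r_i}(x)|\ \text{ if }y(x)>\sqrt\sigma,\qquad
J_i(x)=\frac{\sqrt\sigma}{2K}\ \text{ if }y(x)\le\sqrt\sigma .
\]

\begin{lemma}\label{lem:ent}
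Every stationary measure of Eq.~\eqref{eq:model} satisfies
\[
\hnet\ge\sum_i\int\log J_i\,d\mu_i+N\log(1-2\epsilon).
\]
\end{lemma}

\begin{proof}
Let $J(x)=\prod_iJ_i(x^{(i)})$. The transition density from $x$ to $z$ is
\[
g(x,z)=\prod_i\sigma^{-1}\phi\big((z^{(i)}-F_i(x))/\sigma\big).
\]
Let $Q\subset[0,1]^N$ be a cell obtained by prescribing one letter for each map. We claim that
\begin{equation}\label{eq:onestep}
\int_QJ(x)\,g(x,z)\,dx\le(1-2\epsilon)^{-N}\qquad\text{for every }z .
\end{equation}

Let $S$ be the set of maps with letter $\mathsf C$, and $V$ its complement. For $i\in S$, bound the $i$-th factor of $g$ by $K/\sigma$. Now freeze the coordinates in $S$ and use the variables $v_i=z^{(i)}-F_i(x)$, $i\in V$. The eigenvalues of the principal submatrix $W_{VV}=(1-\epsilon)I+\epsilon P_{VV}$ have modulus at least $1-2\epsilon$, and $f_{r_i}$ is injective on each side of $\frac12$. So the change of variables is injective, with Jacobian $|\det W_{VV}|\prod_{i\in V}J_i$. Since $\phi$ is a probability density, the factors indexed by $V$ integrate to at most $(1-2\epsilon)^{-N}$. Each coordinate in $S$ then contributes
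\[
2\sqrt\sigma\cdot\frac{\sqrt\sigma}{2K}\cdot\frac K\sigma=1 .
\]
This proves Eq.~\eqref{eq:onestep}.

Let $w$ be the sequence of cells visited at times $0,\dots,n-1$, and let $\pi$ be its law. Fix a value $w_0$. Bound the initial density by $(K/\sigma)^N$, integrate over $x_0,\dots,x_{n-1}$ in turn using Eq.~\eqref{eq:onestep}, and finally integrate $x_n$ over the unit cube. This gives
\[
\E\Big[\mathbf 1_{\{w=w_0\}}\prod_{t<n}J(x_t)\Big]\le(K/\sigma)^N(1-2\epsilon)^{-Nn}.
\]
Multiplying by $\pi(w_0)$ and summing, we get the same bound for $\E[\pi(w)\prod_{t<n}J(x_t)]$. By Jensen's inequality, the Shannon entropy $H(w)=-\E\log\pi(w)$ satisfies
\[
H(w)\ge n\,\E\log J+Nn\log(1-2\epsilon)-N\log(K/\sigma).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The coupling block}

The last estimate bounds the upper part of the spectrum by single-map quantities. We write $v^+=\max(v,0)$.

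\begin{lemma}\label{lem:up}
Let $a\ge0$, $M\ge1$ and $\Pi_i=\prod_{t<M}f'_{r_i}(x_t^{(i)})$. Every ergodic stationary measure satisfies
\[
\sum_j(\lambda_j-a)^+\le\sum_i\E\Big(\frac1M\log|\Pi_i|-a\Big)^++2\epsilon4^MN .
\]
\end{lemma}

\begin{proof}
Use the maximal-row-sum norm, both for matrices and for their exterior powers. Expanding the minors gives $\|\wedge^kB\|\le\|B\|^k$ for every matrix $B$. Since $\|W\|=1$ and $\|W-I\|\le2\epsilon$, replacing the factors $W$ by $I$ one at a time gives
\[
\|B_{M-1}\cdots B_0-\mathrm{diag}(\Pi_i)\|\le2M\epsilon4^M .
\]
Let $\Gamma=\mathrm{diag}\big(\max(|\Pi_i|,e^{aM})\big)$. Then $B_{M-1}\cdots B_0=\Gamma B$ with $\|B\|\le1+2M\epsilon4^M$, and
\[
\|\wedge^k\Gamma\|\le e^{kaM}\prod_i\max(1,|\Pi_i|e^{-aM}).
\]
Apply Eq.~\eqref{eq:lyap} with $k$ equal to the number of exponents larger than $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
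\section{Results and Analysis}\label{sec:res}

\subsection{A single map}

We first consider one map and treat the rest of the network as an arbitrary disturbance. Fix $r\in\mathcal G$ and $\gamma\in(0,1)$. A stationary process $(X_t)_{t\ge0}$ is \emph{admissible} if it is a $3\eta$-orbit of $f_r$ and its marginal $\mu$ has density at most $K/\sigma$, where $\eta^{2-\gamma}\le\sigma\le\eta$. No independence or Markov property is assumed. Let $h$ be the entropy rate of its letters $s_t$, and put
\[
\Lambda=\int\log\big(2r\max(y,\sqrt\sigma)\big)\,d\mu,\qquad
\Err=d_W(\mu,\nu_r)+|\chi(\mu)-\lambda(r)| .
\]
We show that a disturbance can distort the statistics only by making $h$ smaller than $\Lambda$.

\begin{proposition}\label{prop}
For every $\theta>0$ there is $L_0$ with the following property. For each $L\ge L_0$ and all sufficiently small $\eta$, every admissible process satisfies
\[
\Err\le2\theta+L(\Lambda-h).
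\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:bind} with $\alpha=\gamma/4$. Taking $u=\eta$, we see that two letters $\mathsf C$ are more than $p(\eta)$ steps apart. Therefore
\begin{equation}\label{eq:freq}
\mu(\mathsf C)\le2/\log(1/\eta).
\end{equation}
Also, $\log^+(\sqrt\sigma/y)\le\frac32\log(1/\sigma)\mathbf 1_{\mathsf C}+\log^+(\sigma^2/y)$. The density bound then gives
\begin{equation}\label{eq:trunc}
0\le\Lambda-\chi(\mu)\le3\mu(\mathsf C)\log(1/\eta)+2K\sigma .
\end{equation}
We claim that, for any sequence of admissible processes with $\eta_k\to0$,
\begin{itemize}
\item[(a)] $\liminf(\Lambda_k-h_k)\ge0$;
\item[(b)] if $\Lambda_k-h_k\to0$, then $\Err_k\to0$.
\end{itemize}
In proving the claim we may pass to subsequences. So assume that $\mu_k$ converges weakly to $\mu_\infty$, which is $f$-invariant because $\eta_k\to0$. By (F2), $\log y$ is $\mu_\infty$-integrable. A diagonal argument gives $b_k\to0$, decreasing so slowly that $b_k\ge\sqrt{\eta_k}$ and
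\begin{equation}\label{eq:bk}
\int\log\max(y,b_k)\,d\mu_k\to\int\log y\,d\mu_\infty .
\end{equation}

\emph{Step 1: free times and excursions.} Scan the $k$-th process from time $0$ up to $n-1$, where $n=\lceil1/\eta_k\rceil$. If $y(X_t)>b_k$, call $t$ \emph{free} and go to $t+1$. Otherwise set $u=\max(y(X_t)^2,\eta_k)$, call $[t,t+p(u)]$ an \emph{excursion}, and go to $t+p(u)+1$. Since $\eta_k\le u\le b_k^2$, Lemma~\ref{lem:bind} applies to each excursion. Their number is at most $\ell_k=1+n/p(b_k^2)=o(n)$. Define
\[
m_k=\frac1n\,\E\sum_{t<n,\ t\text{ free}}\delta_{X_t},\qquad
E_k=\frac1n\,\E\sum_{\text{excursions}}\log(1/u).
\]
Then $m_k\le\mu_k$, and we may assume $m_k\to m\le\mu_\infty$. The measure $m$ is invariant. Indeed, for continuous $\psi$ the differences $\psi(X_{t+1})-\psi(X_t)$ telescope over each of the $o(n)$ runs of free times, and $\psi(X_{t+1})-\psi(f(X_t))\to0$ uniformly.

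Every letter $\mathsf C$ starts an excursion with $u=\eta_k$. Hence
\begin{equation}\label{eq:CE}
\mu_k(\mathsf C)\log(1/\eta_k)\le E_k .
\end{equation}

\emph{Step 2: excursions produce no entropy.} Let $Z$ list the starting times of the excursions, their first letters, and their ending times below $n$. It takes at most $3^{\ell_k}\big(\sum_{j\le\ell_k}\binom nj\big)^2=e^{o(n)}$ values. By Lemma~\ref{lem:bind}, $Z$ determines the letters at all non-free times. For fixed $M$, the chain rule gives
\[
nh_k\le H(s_0,\dots,s_{n+M-1})\le o(n)+M\log3+\sum_{t<n}H(s_t\mid s_{t+1},\dots,s_{t+M},Z).
\]
For nonnegative weights $q$ on the words $aw$, with $a$ a letter and $w$ of length $M$, set
\[
\Phi(q)=-\sum_{a,w}q(aw)\log\frac{q(aw)}{\sum_{a'}q(a'w)} .
\]
This conditional entropy is continuous, concave and homogeneous of degree one. Let $q_t(aw)$ be the probability that $t$ is free and $s_t\cdots s_{t+M}=aw$. Values of $Z$ for which $t$ is not free contribute nothing to the $t$-th term above, and forgetting $Z$ among the other values can only increase it. So that term is at most $\Phi(q_t)$, and
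\[
h_k\le\Phi\Big(\frac1n\sum_{t<n}q_t\Big)+o(1).
\]
By (F2) and invariance, $m$ gives no mass to $\frac12$ or its preimages. Thus $\frac1n\sum_tq_t$ converges to the $m$-distribution of the first $M+1$ left/right symbols of an exact orbit. Letting $k\to\infty$ and then $M\to\infty$, the bound tends to the entropy of $m$ with respect to the left/right partition. Consequently,
\begin{equation}\label{eq:hfree}
\limsup h_k\le h(m).
\end{equation}

\emph{Step 3: excursions produce expansion.} Write $\Lambda_k$ as an expected time average over $t<n$. The free times contribute $\chi(m_k)$. For fixed $\beta>0$ and large $k$,
\[
0\le\int\log^+(\beta/y)\,dm_k\le\int\big[\log\max(y,\beta)-\log\max(y,b_k)\big]\,d\mu_k .
\]
By Eq.~\eqref{eq:bk}, the right side tends to $\int\log^+(\beta/y)\,d\mu_\infty$, which vanishes as $\beta\to0$. Hence $\chi(m_k)\to\chi(m)$.

At the start of an excursion we have
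\begin{equation}\label{eq:key}
\max(y,\sqrt{\sigma_k})\ge u^{1-\gamma/2}.
\end{equation}
This is clear if $u=y^2$. If $u=\eta_k$, it is the hypothesis $\sigma_k\ge\eta_k^{2-\gamma}$. By Lemma~\ref{lem:bind}, the product of the factors $2r\max(y,\sqrt{\sigma_k})$ over the excursion is therefore at least $u^{1-\gamma/2}u^{-1+\gamma/4}=u^{-\gamma/4}$. It is at most $4^{p(u)+1}\le u^{-C}$. The last excursion may extend beyond time $n-1$, which changes the average by $O(\log^2(1/\eta_k)/n)=o(1)$. We conclude that
\begin{equation}\label{eq:Lam}
\chi(m)+\frac\gamma4E_k-o(1)\le\Lambda_k\le\chi(m)+CE_k+o(1).
\end{equation}

\emph{Step 4: conclusion.} Equations~\eqref{eq:hfree} and \eqref{eq:Lam} give
\[
\Lambda_k-h_k\ge\chi(m)-h(m)+\frac\gamma4E_k-o(1).
\]
With (F3) this proves (a). If the left side tends to zero, then $E_k\to0$ and $h(m)=\chi(m)$. The expected fraction of non-free times is at most $CE_k$, so $m$ has mass one and $m=\mu_\infty$. By (F3), $\mu_\infty=\nu_r$. Equations~\eqref{eq:trunc}, \eqref{eq:CE} and \eqref{eq:Lam} then give $\chi(\mu_k)\to\lambda(r)$. This proves (b).

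By (a), $\Lambda\ge-1$ for small $\eta$. Equations~\eqref{eq:freq} and \eqref{eq:trunc} then give $-8\le\chi(\mu)\le\log4$, so $\Err\le11$. By (a) and (b), there is $\tau>0$ such that $\eta\le\tau$ and $\Lambda-h\le\tau$ imply $\Err\le\theta$. Put $L_0=11/\tau$. Given $L\ge L_0$, use (a) to take $\eta\le\tau$ so small that $L(\Lambda-h)\ge-\theta$. The stated inequality follows in both cases, $\Lambda-h\le\tau$ and $\Lambda-h>\tau$.
\end{proof}

\subsection{$N$ coupled maps}

Let $\lambda_->0$ and $\lambda_+$ be the smallest and largest values of $\lambda(r)$ on $\mathcal R$, and let $\bar\lambda=\frac1N\sum_i\lambda(\bar r_i)$.

\begin{theorem}\label{th:main}
Let $\mathcal R\subset\mathcal G$ be finite, $\gamma\in(0,1)$ and $\theta>0$. There is $\eta_0=\eta_0(\mathcal R,K,\gamma,\theta)>0$ with the following property. For every $N$, every $P$, and every network of tolerance $\eta\le\eta_0$ with
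\[
\sigma\ge\eta^{2-\gamma},
\]
each ergodic stationary measure satisfies
\begin{itemize}
\item[(i)] $\displaystyle\frac1N\sum_i\Big[d_W(\mu_i,\nu_{\bar r_i})+\Big|\int\log|f'_{r_i}|\,d\mu_i-\lambda(\bar r_i)\Big|\Big]\le\theta$;
\item[(ii)] $\hnet\ge N(\bar\lambda-\theta)$;
\item[(iii)] $\displaystyle\Big|\frac1N\sum_j\lambda_j-\bar\lambda\Big|\le\theta$ and $\displaystyle\frac1N\sum_j\mathrm{dist}\big(\lambda_j,[\lambda_-,\lambda_+]\big)\le\theta$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $o(1)$ denotes quantities that vanish as $\eta\to0$, uniformly over all the networks and measures in the statement. Each process $x_t^{(i)}$ is admissible for $\bar r_i$. Denote its quantities by $\Lambda_i$, $h_i$ and $\Err_i$. By the definition of $J_i$ and Eq.~\eqref{eq:freq},
\[
\int\log J_i\,d\mu_i\ge\Lambda_i-\eta-\mu_i(\mathsf C)\log(16K)=\Lambda_i-o(1).
\]
Lemma~\ref{lem:ent} therefore gives
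\begin{equation}\label{eq:chain}
\frac1N\sum_ih_i\ge\frac{\hnet}N\ge\frac1N\sum_i\Lambda_i-o(1).
\end{equation}
Apply Proposition~\ref{prop} with any accuracy $\theta'>0$ and one value of $L$ for all of $\mathcal R$, and average over the maps. By Eq.~\eqref{eq:chain}, $\frac1N\sum_i\Err_i\le2\theta'+o(1)$. Since $\theta'$ is arbitrary, this average is $o(1)$. As $|\log(r_i/\bar r_i)|\le\eta$, this proves (i). Part (ii) follows from Eqs.~\eqref{eq:trunc} and \eqref{eq:chain}.

Since $(1-2\epsilon)^N\le|\det W|\le1$, Eq.~\eqref{eq:sum} and (i) give
\begin{equation}\label{eq:mean}
\frac1N\sum_j\lambda_j=\bar\lambda+o(1).
\end{equation}
Fix $a\ge0$ and $M$. The function $\psi_{r,M}=(\frac1M\log|(f_r^M)'|-a)^+$ is Lipschitz, and $\Pi_i=(f^M_{\bar r_i})'(x_0^{(i)})+o(1)$. Thus Lemma~\ref{lem:up} and (i) give
\[
\frac1N\sum_j(\lambda_j-a)^+\le\frac1N\sum_i\int\psi_{\bar r_i,M}\,d\nu_{\bar r_i}+o(1).
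\]
By the $L^1$ ergodic theorem, $\int\psi_{r,M}\,d\nu_r\to(\lambda(r)-a)^+$ as $M\to\infty$. Choosing first $M$ large and then $\eta$ small, we obtain
\[
\frac1N\sum_j(\lambda_j-a)^+\le\frac1N\sum_i(\lambda(\bar r_i)-a)^++o(1).
\]
For $a=\lambda_+$ the right side is $o(1)$. For $a=\lambda_-$ it is $\bar\lambda-\lambda_-+o(1)$. Using $(-v)^+=v^+-v$ and Eq.~\eqref{eq:mean}, the latter gives $\frac1N\sum_j(\lambda_--\lambda_j)^+=o(1)$. These two bounds complete (iii).
\end{proof}

Each nonpositive exponent contributes at least $\lambda_-$ to the last sum in (iii). Also, for fixed $N$, the accuracy $\theta$ can be taken small compared with $1/N$. This gives the following.

\begin{corollary}
In Theorem~\ref{th:main}, at least $(1-\theta/\lambda_-)N$ exponents are positive. For fixed $N$ and small $\eta$, all $N$ exponents are positive. If moreover $\mathcal R=\{r\}$, each of them tends to $\lambda(r)$ as $\eta\to0$.
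\end{corollary}

For example, take the two maps of Ref.~\cite{LHer}, with almost any pair of chaotic parameters $r_1,r_2<4$, equal or not. For small $\epsilon$ and noise $\epsilon^{2-\gamma}\le\sigma\le\epsilon$, both exponents are positive.

\subsection{Noise below the threshold}

Superstable parameters are known to accumulate at typical chaotic ones (see, e.g., Ref.~\cite{Thunberg}). We need a quantitative form of this fact, with a window at every distance $\eta$ that withstands noise $\eta^{2+\gamma}$.

\begin{theorem}\label{th:sharp}
Let $r\in\mathcal G$ and $\gamma\in(0,1)$. For every sufficiently small $\eta$ there is $r'\in[r-\eta,r-\eta/2]$ with the following property. For every $N$, every $P$, every $\epsilon\le\eta$ and every $\sigma\le\eta^{2+\gamma}$, the network with all $r_i=r'$ has an ergodic stationary measure whose Lyapunov exponents are all negative.
\end{theorem}

These networks have tolerance $\eta$ with respect to $\mathcal R=\{r\}$. So the power $2$ in Theorem~\ref{th:main} cannot be increased at any $r\in\mathcal G$.

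\begin{proof}
Fix $\alpha>0$ with $6\alpha/\kappa<\gamma$, and let $p=p(\eta)$ be given by Lemma~\ref{lem:bind}. For $r'=r-\beta\eta$ with $\frac12\le\beta\le1$, write $c'_t=f_{r'}^t(\frac12)$. Note that $r'\le4-8\sigma$ for small $\eta$.

\emph{Step 1: the point $c'_p$ sweeps an interval.} Lemma~\ref{lem:bind} applies to the sequence $c'_t$. So $v_t=c'_t-c_t$ satisfies $v_1=-\beta\eta/4$ and
\[
v_{t+1}=f'(c_t)\big(1+O(\eta^{\alpha/4})\big)v_t-\beta\eta\,c'_t(1-c'_t),\qquad1\le t<p .
\]
Since $p\eta^{\alpha/4}\to0$ and $\sum_t1/D_t<\infty$, we get, uniformly in $\beta$,
\[
\frac{v_p}{(f^{p-1})'(c_1)}=-\beta\eta\,(T+o(1)),\qquad
T=\sum_{t\ge0}\frac{c_t(1-c_t)}{(f^t)'(c_1)}=\frac{r-1}{2r}\sum_{t\ge0}\frac1{(f^t)'(c_1)} .
\]
The last equality follows by telescoping from the identity
\[
c_t(1-c_t)=\frac{r-1}{2r}-\frac1r\Big[(c_{t+1}-\tfrac12)-f'(c_t)(c_t-\tfrac12)\Big].
\]
By (F5), $T\ne0$. Moreover, $D_{p-1}\ge\frac14\eta^{-1+\alpha}$. Hence, as $\beta$ varies, $c'_p$ covers an interval $I$ of length at least $|T|\eta^\alpha/10$.

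\emph{Step 2: the critical orbit closes.} Let $j=\lceil2\alpha\kappa^{-1}\log(1/\eta)\rceil$, so that $4^j\le4\eta^{-3\alpha/\kappa}$. Each turning point $x$ of $f^j$ has a unique \emph{order} $s<j$, defined by $f^s(x)=\frac12$. By (F4), the gaps between turning points are at most $\kappa^{-1}\eta^{2\alpha}$. Thus $I$ contains more than $2j$ of them.

Adjacent turning points have different orders, because each $f^s$ is injective between them. If the sequence of orders had no interior local maximum, it would decrease and then increase, and so would have fewer than $2j$ terms. Hence some turning point in $I$ has an order $s$ that exceeds the orders $s',s''$ of its two neighbors in $I$. The map $f^s$ is monotone between these neighbors. It sends them to $c_{s-s'}$ and $c_{s-s''}$, which therefore lie on opposite sides of $\frac12$. By Eq.~\eqref{eq:G}, both are at distance at least $\eta^\alpha$ from $\frac12$.

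On the other hand, $|f^s_{r'}-f^s|\le4^j\eta\le4\sqrt\eta<\eta^\alpha$. So $c'_{p+s}-\frac12$ changes sign as $\beta$ varies. We fix $r'$ such that $c'_q=\frac12$, where $q=p+s=O(\log(1/\eta))$.

\emph{Step 3: the cycle traps the network.} Put
\[
\Xi=\eta^{-1-3\alpha/\kappa},\qquad\zeta=\frac1{16\,\Xi},\qquad U=[\tfrac12-\zeta,\tfrac12+\zeta]^N,
\]
and let $x_0\in U$. By Lemma~\ref{lem:bind}, for $1\le t\le p$ the points $x_t^{(i)}$ and $c'_t$ all lie within $\eta^{\alpha/4}d_t$ of $c_t$. On that interval, $|f'_{r'}|\le L_t:=2rd_t(1+\eta^{\alpha/4})$. Set $L_t=4$ for $t>p$. Since $D_p\le4\eta^{-1+\alpha}$,
\[
\prod_{t=t_0}^{q-1}L_t\le2\kappa^{-1}D_p4^j\le\Xi\qquad(1\le t_0\le q).
\]
The coupling takes convex combinations. Hence $e_t=\max_i|x_t^{(i)}-c'_t|$ satisfies $e_1\le4\zeta^2+\sigma$ and $e_{t+1}\le L_te_t+\sigma$. By the choice of $\alpha$, we have $q\sigma\le\zeta^2$ for small $\eta$. It follows that
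\[
e_q\le\Xi(4\zeta^2+q\sigma)\le\tfrac5{16}\zeta,\qquad\|B_{q-1}\cdots B_0\|\le8\zeta\,\Xi=\tfrac12 .
\]
Thus every orbit from $U$ returns to $U$ every $q$ steps, whatever the noise. A limit of its time-averaged laws is a stationary measure that gives $U$ mass at least $1/q$. Some ergodic component also charges $U$, and for that component $\lambda_1\le-(\log2)/q<0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:con}

We have proved that weakly coupled noisy logistic maps sustain high-dimensional chaos near almost every chaotic parameter. The entropy rate and the number of positive exponents grow in proportion to the number of maps, and the required calibration does not depend on the size or the wiring of the network. The admissible tolerance is $\sqrt\sigma$, up to an arbitrarily small change in the power. The $30\,$mV noise on a $10\,$V scale reported in Ref.~\cite{LHer} corresponds to $\sqrt\sigma\approx0.05$. This figure only indicates a scale: $\eta_0$ comes from a compactness argument, so the theorem does not certify a particular circuit.

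Several questions remain. For $N\to\infty$ at fixed $\eta$, we have not excluded a small fraction of nonpositive exponents. The traps of Theorem~\ref{th:sharp} are created by a calibration error, and exactly calibrated maps might need less noise. Finally, the proof uses the noise in an essential way, and it does not address the noiseless network or strong coupling.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
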